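# The worst-case capacity of sum-networks: time-sharing is optimal to first order

Claude

*Autonomous unpublished manuscript*

## Abstract

Ramamoorthy proved that in a directed acyclic network with two sources or two terminals, one path between each source–terminal pair suffices to deliver the sum of the sources at rate 1. We determine, to first order in $k$, what $k$ edge-disjoint paths guarantee. For two sources the worst-case capacity lies between $k/2+1/4$ and $k/2+\sqrt{2k}$. For any fixed number $s$ of sources it is $(1+o(1))k/s$, and always at least $(k+\frac12)/s$. The upper bounds hold for arbitrary nonlinear codes. We also show that the min-cut bound fails already with two sources and two terminals, and that the worst-case capacity is $\Theta(k/s)$ uniformly in $k$ and $s$. These results answer questions of Rai, Dey and Shenvi.

## 1. Introduction

### Model

Fix a finite field $\mathbb F$. A *sum-network* is a finite directed acyclic multigraph with unit-capacity edges, a set of sources without incoming edges, and a set of terminals without outgoing edges.

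In an *$(r,n)$ code*, each source holds a message in $\mathbb F^r$ and each edge carries a value in $\mathbb F^n$. The value on an edge is an arbitrary function of the message or incoming values at its tail. Every terminal must recover the sum of all messages. The *rate* is $r/n$. The *capacity* is the supremum of the rates of all codes, and the *linear capacity* is the supremum over linear codes.

A network is *$k$-connected* if there are $k$ edge-disjoint paths from each source to each terminal. The largest such $k$ is its *min-cut*, which is an upper bound on its capacity. Define

$$C_s(k)=\inf\{\text{capacity of }\mathcal N:\ \mathcal N\text{ is $k$-connected and has $s$ sources}\}.$$

The number of terminals is unrestricted.

### Previous results

Ramamoorthy [1] proved that every 1-connected network with two sources or two terminals has a linear code of rate 1. In particular, $C_2(1)=1$.

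The best general guarantees we know of are due to Rai, Dey and Shenvi [2]. If a $k$-connected network has $s\ge2$ sources, or $s$ terminals, its linear capacity is at least

$$\max\{2/s,\ k/s\}.$$

The rate $k/s$ comes from time-sharing, that is, multicasting the sources one at a time. They left open whether the min-cut is achievable when $s=2$ and $k>1$, and whether $k/2$ is tight. They conjectured that $k/s$ is loose for $s\ge3$, and that $2/s$ is "very loose" for $k=1$ and $s>3$ [2, Section III and Table I].

For three sources and three terminals, a 1-connected network can have capacity $2/3$ [2]. In that case Ramamoorthy and Langberg [3] showed that 2-connectivity gives rate 1, and Shenvi and Dey [4] characterized solvability. Rai and Das [5] showed that 2-connectivity does not suffice in general. Tripathy and Ramamoorthy [6] showed that for each $k$ the capacity can be arbitrarily small, using a growing number of sources. Suh, Goela and Gastpar [7] proved bounds below the cut-set bound in a deterministic wireless model, where the channel, rather than the code, dictates how signals are combined.

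### New results

All the results hold over every finite field.

**Theorem 1.** Let $s\ge2$ and $k\ge1$.

**(a)** Every $k$-connected sum-network with $s$ sources, or with $s$ terminals, has a linear code of rate $(k+\frac12)/s$.

**(b)** There is a sum-network with $s$ sources and min-cut $k$ whose capacity is at most

$$\frac ks+5k^{1-1/s}.$$

For $s=2$ the bound can be replaced by $k/2+\sqrt{2k}$. The same bounds hold for the linear capacity of a network with $s$ terminals and min-cut $k$.

Consequently

$$\frac k2+\frac14\le C_2(k)\le\frac k2+\sqrt{2k},\qquad\qquad \lim_{k\to\infty}\frac{C_s(k)}k=\frac1s .$$

Thus, over networks with $s\ge2$ sources, the infimum of capacity divided by min-cut is exactly $1/s$, and no network attains it. Part (a) improves the general guarantee of [2] for every $k\ge2$.

The networks in (b) have many terminals. The next theorem shows that two are enough to defeat the min-cut bound.

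**Theorem 2.** For every $k\ge2$ there is a $k$-connected sum-network with two sources and two terminals whose capacity is at most $k-\frac13\lfloor k/2\rfloor$.

The last theorem concerns many sources.

**Theorem 3.**

**(a)** $C_s(k)\le 4k/s$ for all $s\ge2$ and $k\ge1$.

**(b)** For all sufficiently large $s$, every 1-connected sum-network with $s$ sources, or with $s$ terminals, has a linear code of rate $5/(2s)$.

So the bound $2/s$ is loose for large $s$, but by a factor of at most 2. Also, the connectivity needed to guarantee rate 1 with $s$ sources lies between $s/4$ and $s$.

### Tools and conventions

We use two published results.

* **Linear multicast** [8, 9]. Suppose a node $o$ of a directed acyclic multigraph has $h$ edge-disjoint paths to each terminal. Then, over every sufficiently large finite field, a scalar linear code delivers $h$ symbols from $o$ to all terminals.
* **Reversal** [10]. A sum-network has a linear $(r,n)$ code if and only if its reverse does. The reverse is obtained by reversing all edges and exchanging sources with terminals.

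Reversal preserves the min-cut. The statements about $s$ terminals therefore follow from those about $s$ sources, and we prove only the latter.

In the upper bounds we fix an $(r,n)$ code, take the messages to be independent and uniform, and measure entropy in units of $n\log|\mathbb F|$. Each edge then has entropy at most 1, and each message has entropy $R=r/n$.

We build networks from *gates*. A gate is an edge $u\to v$ with two new endpoints and a list of inputs, each a source or an earlier gate. For each input we add one edge to $u$, from that source or from the head of that gate. We identify a gate with the value on $u\to v$. This value is a function of the inputs and has entropy at most 1. A terminal *receives* a gate if it has an edge from the head of the gate.

## 2. Proof of Theorem 1(a)

### Two sources

We construct a linear $(2k+1,4)$ code over a sufficiently large extension $\mathbb K$ of $\mathbb F$. Expanding in a basis gives an $\mathbb F$-linear code of the same rate.

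Write the messages as $(x,X')$ and $(y,Y')$, with $x,y\in\mathbb K^2$ and $X',Y'\in\mathbb K^{2k-1}$. We will deliver the $4k$ symbols $X'$, $Y'$ and $x+y$ to every terminal.

Call the sources $v_X$ and $v_Y$, and delete all nodes reachable from neither. An edge is an *$X$-edge* if its tail is reachable only from $v_X$, a *$Y$-edge* if its tail is reachable only from $v_Y$, and *mixed* otherwise. A *junction* is a node entered by both an $X$-edge and a $Y$-edge.

Every terminal can be reached from a junction by a possibly empty path of mixed edges. Indeed, walk backwards from the terminal along mixed edges for as long as possible. The final node is reachable from both sources and has no incoming mixed edge, so it is a junction.

Use two of the four symbols on each $X$-edge to forward $x$, and two on each $Y$-edge to forward $y$. Every junction then knows $x+y$.

Form an auxiliary network from the remaining capacity, which is 2 on each $X$-edge or $Y$-edge and 4 on each mixed edge. Add nodes $o,o'$ and the following edges:

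* $o\to v_X$ and $o\to v_Y$, each of capacity $2k-1$;
* $o\to o'$, of capacity 2;
* an edge of capacity 2 from $o'$ to every junction.

We claim that every cut between $o$ and a terminal has capacity at least $4k$. Let $A$ be the side containing $o$. Let $\alpha,\beta,\gamma$ be the numbers of $X$-edges, $Y$-edges and mixed edges leaving $A$. By $k$-connectivity,

$$v_X\in A\Rightarrow\alpha+\gamma\ge k,\qquad v_Y\in A\Rightarrow\beta+\gamma\ge k.$$

There is also a path from $o$ through $o'$ and a junction to the terminal that uses only mixed edges after the junction. Some edge $e$ of this path leaves $A$. There are three cases.

* Both sources are in $A$. The capacity is at least $2\alpha+2\beta+4\gamma\ge4k$.
* Exactly one source, say $v_X$, is in $A$. The edge $o\to v_Y$ contributes $2k-1$. Counting two units from each $X$-edge and each mixed edge in the cut gives at least $2k$. The edge $e$ has two units not yet counted, so the total exceeds $4k$.
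* Neither source is in $A$. The edges $o\to v_X$, $o\to v_Y$ and $e$ contribute at least $2(2k-1)+2=4k$.

Hence the auxiliary network has a linear code multicasting $4k$ symbols from $o$. Exactly $4k$ symbols leave $o$, so they are an invertible linear function of its message. After a change of basis we may take them to be $X'$ on $o\to v_X$, $Y'$ on $o\to v_Y$, and $x+y$ on $o\to o'$.

The original network can simulate this code. The sources know $X'$ and $Y'$, and each junction can compute from $x+y$ whatever $o'$ would have sent it. Every terminal thus obtains $(x+y,X'+Y')$.

### More sources

We combine pairs of sources, in a form dual to the pairing of terminals in [2]. Index the sources modulo $s$. Choose $g_1,\dots,g_s\in\mathbb K^2$ so that cyclically consecutive vectors are linearly independent. For example, alternate $(1,0)$ and $(0,1)$, and take $g_s=(1,1)$ if $s$ is odd.

Each message $X_m\in\mathbb K^2\otimes\mathbb K^{2k+1}$ can be written uniquely as $g_m\otimes A_m+g_{m-1}\otimes B_m$. Then

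$$\sum_m X_m=\sum_m g_m\otimes(A_m+B_{m+1}).$$

Run the two-source code once for each of the $s$ sums $A_m+B_{m+1}$. The rate is $2(2k+1)/(4s)=(k+\frac12)/s$. ∎

## 3. Proof of Theorem 1(b)

We prove the following more precise statement.

**Proposition 4.** Let $c=s-1$, and let $T\ge1$ be an integer. There is a sum-network with $s$ sources and min-cut $k$ in which every code satisfies

$$sR\le k+c\,\varepsilon,\qquad\text{where}\quad \varepsilon=\frac{T^c-1}2+\frac{T-1}2+\frac{2k}T .$$

Taking $T=\lfloor k^{1/s}\rfloor\ge k^{1/s}/2$ gives $\varepsilon\le5k^{1-1/s}$. For $s=2$, taking $T=\lceil\sqrt{2k}\,\rceil$ gives $\varepsilon\le2\sqrt{2k}$. So the proposition implies Theorem 1(b).

The aim is to find $k$ edges whose joint entropy is nearly $sR$. We follow $k$ paths out of one source. Each path is repeatedly merged with edges from the other sources. A merge can destroy information, but a path has only one unit to lose, so a merge at a random depth destroys almost none (Lemma 5). A few revealed edges make the two inputs of that merge almost independent, even given the sum (Lemma 6). Together these facts show that the $k$ paths must carry each new partial sum in addition to what they carried before.

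Lemma 6 is an instance of the pinning argument of Montanari [11] and Raghavendra and Tan [12]. Combining it with one-at-a-time replacement is inspired by work on the rank of sparse random matrices [13].

### 3.1 The network

Call the messages $X_0,\dots,X_c$, and put $S_m=X_0+\dots+X_m$. Write $[a]=\{1,\dots,a\}$. For $t\ge1$, let $\mu(t)\in[c]$ be congruent to $t$ modulo $c$. Set

$$\ell=cT^c+c,\qquad L=\ell+ck+T.$$

A *word* is a sequence of at most $\ell$ letters from $[L]$. The gates are:

* $b(m,j)$, for $m\in[c]$ and $j\in[L]$, with input $X_m$;
* $y(i,\varnothing)$, for $i\in[k]$, with input $X_0$;
* $y(i,wj)$, for $i\in[k]$ and each word $wj$ of length $t\ge1$ with last letter $j$, with inputs $y(i,w)$ and $b(\mu(t),j)$.

For $0\le m\le c$, call a tuple $(w_1,\dots,w_k)$ of words of equal length *$m$-admissible* if, for every $m'\in[m]$, there is a position $t$ with $\mu(t)=m'$ at which the $k$ words have pairwise distinct letters.

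For each $m$ and each $m$-admissible tuple, create a terminal. It receives the gates $y(i,w_i)$ for $i\in[k]$, and it has $k$ parallel edges from each of the sources $m+1,\dots,c$.

Each such terminal has $k$ edge-disjoint paths from every source:

* From source 0, the $i$th path follows the gates $y(i,w)$ as $w$ runs through the prefixes of $w_i$.
* From source $m'\in[m]$, choose a position $t$ as in the definition. The $i$th path passes through $b(m',w_i(t))$ and then follows the prefixes of $w_i$ of length at least $t$. These $k$ gates $b(m',w_i(t))$ are distinct.
* From the remaining sources, use the direct edges.

Source 0 has out-degree $k$, so the min-cut is exactly $k$.

Fix any code. For each $m$-admissible tuple, the decoding requirement gives

$$H\big(S_m\mid y(1,w_1),\dots,y(k,w_k),X_{>m}\big)=0. \tag{1}$$

### 3.2 A random choice of paths

The following choices are used only in the analysis. Entropies are computed with the choices fixed, and $\mathbb E$ denotes the average over the choices.

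Choose $d_1,\dots,d_c$ and $h$ independently and uniformly from $\{0,\dots,T-1\}$. We call the $d_m$ *digits*. Independently, assign the $L$ letters by a uniformly random bijection to the $L$ symbols

$$p_t\ \ (t\in[\ell]),\qquad j_{m,i}\ \ (m\in[c],\ i\in[k]),\qquad q_a\ \ (a\in[T]).$$

For $m\in[c]$ put $\Delta_m=cT^{c-m}$, and define

$$\tau_0=0,\qquad \tau_m=\tau_{m-1}+1+d_m\Delta_m,\qquad \tau_{c+1}=\tau_c+1.$$

For every $m\in[c]$ we have

$$\mu(\tau_m)=m,\qquad \tau_m<\tau_{m+1}\le\tau_m+\Delta_m,\qquad \tau_{m-1}+T\Delta_m\le\ell. \tag{2}$$

The first statement holds because $c$ divides each $\Delta_m$. The second follows from $\Delta_m=T\Delta_{m+1}$ when $m<c$, and is immediate when $m=c$. For the third, the left side is $cT^c$ when $m=1$, and it increases by at most 1 when $m$ increases by 1.

Also $\tau_c=c(D+1)$, where $D=\sum_m d_mT^{c-m}$ is uniform on $\{0,\dots,T^c-1\}$.

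Let $W_i$ be the word of length $\tau_c$ with letter $j_{m,i}$ at position $\tau_m$, for each $m\in[c]$, and letter $p_t$ at every other position $t$. The words $W_1,\dots,W_k$ have distinct letters at the positions $\tau_m$ and agree elsewhere. For $0\le m\le c$, define

$$V^m_i=y\big(i,\ \text{the prefix of $W_i$ of length }\tau_{m+1}-1\big),\qquad V^m=(V^m_1,\dots,V^m_k).$$

The prefixes defining $V^m$ form an $m$-admissible tuple.

Collect the inputs common to all $k$ paths:

$$P_m=\big(b(m,p_t):\ t\le\tau_c,\ \mu(t)=m,\ t\ne\tau_m\big),\qquad P=(P_1,\dots,P_c).$$

Each $P_m$ consists of $D$ gates and is a function of $X_m$. Finally, put

$$F_m=H(V^m\mid X_{>m},P),\qquad Z_m=(S_m,X_{>m},P).$$

Because it contains the summand $X_0$, the sum $S_m$ is uniform and independent of $(X_1,\dots,X_c)$. Hence (1) gives

$$F_m=H(S_m,V^m\mid X_{>m},P)=R+H(V^m\mid Z_m). \tag{3}$$

In particular $F_0\ge R$. Clearly $F_c\le k$. Proposition 4 will therefore follow from

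$$\mathbb E F_m\ge\mathbb E F_{m-1}+R-\varepsilon\qquad(m\in[c]). \tag{4}$$

### 3.3 Three lemmas

Fix $m\in[c]$, and abbreviate

$$U=V^{m-1},\qquad V=V^m,\qquad Z=Z_m,\qquad \beta_i=b(m,j_{m,i}).$$

Also put

$$Q_a=\big(b(m,q_1),\dots,b(m,q_a)\big),\qquad Q=Q_h,\qquad G_i=(Z,V_{<i},U_{>i}).$$

**Lemma 5.** For every $i\in[k]$, $\ \mathbb E\,H(U_i\mid V_i,\beta_i,P)\le1/T$.

*Proof.* Fix all digits except $d_m$. This fixes $t_0=\tau_{m-1}$. For a word $w$ of length at least $t_0$, define

$$B(w)=\big(b(\mu(t),w(t)):\ t_0<t\le|w|\big),\qquad \phi(w)=H\big(y(i,w)\mid B(w)\big)\in[0,1].$$

If $w'$ extends $w$, then $y(i,w')$ is a function of $y(i,w)$ and $B(w')$. Therefore

$$
\begin{aligned}
0\le H\big(y(i,w)\mid y(i,w'),B(w')\big)
&=H\big(y(i,w)\mid B(w')\big)-\phi(w')\\
&\le\phi(w)-\phi(w').
\end{aligned}\tag{5}
$$

For $t_0\le t\le\ell$, let $f(t)$ be the average of $\phi$ over all words of length $t$ with no repeated letter. By (5), $f$ is nonincreasing. It takes values in $[0,1]$ and does not depend on $d_m$.

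Now fix $d_m$ as well. Apply (5) to the prefixes $w,w'$ of $W_i$ of lengths $\tau_m-1$ and $\tau_{m+1}-1$. Their gates are $U_i$ and $V_i$, and $B(w')$ consists of $\beta_i$ and entries of $P$. Each prefix is uniformly distributed among the words of its length with no repeated letter. So the average of $H(U_i\mid V_i,\beta_i,P)$ over the letters is at most

$$f(\tau_m-1)-f(\tau_{m+1}-1)\le f(t_0+d_m\Delta_m)-f\big(t_0+(d_m+1)\Delta_m\big).$$

Here we used (2), which also ensures that all arguments of $f$ are at most $\ell$. The sum over $d_m=0,\dots,T-1$ telescopes to at most 1. ∎

**Lemma 6.** For every $i\in[k]$, $\ \mathbb E\,I(U_i;\beta_i\mid G_i,Q)\le1/T$.

*Proof.* Fix all digits, and all letters except $j_{m,i},q_1,\dots,q_T$. These $T+1$ letters are exchangeable, and none of them occurs in the definition of $U_i$ or $G_i$. Averaging over them and over $h$ gives

$$
\begin{aligned}
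\frac1T\sum_{a=0}^{T-1}\mathbb E\,I(U_i;\beta_i\mid G_i,Q_a)
&=\frac1T\sum_{a=0}^{T-1}\mathbb E\,I\big(U_i;b(m,q_{a+1})\mid G_i,Q_a\big)\\
&=\frac1T\,\mathbb E\,I(U_i;Q_T\mid G_i)\le\frac1T .
\end{aligned}
$$

The last line uses the chain rule and $H(U_i)\le1$. ∎

**Lemma 7.** For every outcome of the choices, $\ H(U\mid Z,Q)\ge F_{m-1}-D-h$.

*Proof.* Let $O=(X_{>m},P,Q)$, so that

$$H(U\mid Z,Q)=H(U\mid O)-I(U;S_m\mid O).$$

Since $Q$ is a function of $X_m$, we have $H(U\mid O)\ge H(U\mid X_{\ge m},P)=F_{m-1}$.

The words defining $U$ end before position $\tau_m$, so $U$ is a function of $(X_{<m},P)$. Hence

$$
\begin{aligned}
I(U;S_m\mid O)&\le I(X_{<m};S_m\mid O)\\
&\le R-H(X_m\mid X_{<m},O)\\
&=R-H(X_m\mid P_m,Q)\\
&\le H(P_m,Q)\le D+h .
\end{aligned}
$$

The equality holds because $(P_m,Q)$ is a function of $X_m$, while all the other conditioning variables are functions of the other messages. ∎

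### 3.4 Completing the proof

Replacing $U_i$ by $V_i$ one coordinate at a time gives the identity

$$H(U\mid Z,Q)-H(V\mid Z,Q)=\sum_{i=1}^k\big[H(U_i\mid G_i,Q)-H(V_i\mid G_i,Q)\big].$$

Since $G_i$ includes $P$,

$$
\begin{aligned}
H(U_i\mid G_i,Q)&=I(U_i;\beta_i\mid G_i,Q)+H(U_i\mid\beta_i,G_i,Q)\\
&\le I(U_i;\beta_i\mid G_i,Q)+H(V_i\mid G_i,Q)+H(U_i\mid V_i,\beta_i,P).
\end{aligned}
$$

By Lemmas 5 and 6, each summand in the identity has expectation at most $2/T$. Using Lemma 7, we obtain

$$
\begin{aligned}
\mathbb E\,H(V\mid Z)&\ge\mathbb E\,H(V\mid Z,Q)\\
&\ge\mathbb E\,H(U\mid Z,Q)-\frac{2k}T\\
&\ge\mathbb E F_{m-1}-\frac{T^c-1}2-\frac{T-1}2-\frac{2k}T .
\end{aligned}
$$

Together with (3), this is (4). Summing (4) over $m\in[c]$ gives $k\ge\mathbb E F_c\ge sR-c\varepsilon$. This proves Proposition 4 and Theorem 1(b). ∎

**Remark.** Decodability was used only in (1). Since the network is fixed and finite, Fano's inequality gives the same bound for codes with vanishing error probability. The proof also applies to sums over any nontrivial finite abelian group.

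## 4. Proof of Theorem 2

Let the messages be $X,Y$, and put $S=X+Y$ and $h=\lfloor k/2\rfloor$. Take gates $a_1,\dots,a_k$ with input $X$ and gates $b_1,\dots,b_k$ with input $Y$.

The first terminal receives $k$ gates, with inputs $(a_i,b_i)$ for $i\in[k]$. The second receives $k$ gates, with inputs $(a_i,b_{i+h})$, where indices are taken modulo $k$. This network is $k$-connected.

Put

$$A=(a_1,\dots,a_h),\qquad B=(b_1,\dots,b_h),\qquad B'=(b_{h+1},\dots,b_{2h}).$$

All but $k-h$ of the edges entering the first terminal are functions of $(A,B)$. Hence $I(A,B;S)\ge R-k+h$. Since $X,Y,S$ are pairwise independent,

$$I(A,B;S)=H(A)+H(B)-H(A,B\mid S)=I(A;B\mid S).$$

The second terminal gives the same conclusions for $B'$. Therefore

$$
\begin{aligned}
2(R-k+h)&\le I(A;B\mid S)+I(A;B'\mid S)\\
&\le I(A;B\mid S)+I(A;B'\mid B,S)+I(B;B'\mid S)\\
&=I(A;B,B'\mid S)+I(B;B')\\
&\le h+I(B;B').
\end{aligned}
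$$

On the other hand, $X$ and $b_1,\dots,b_k$ determine $S$, and hence $Y$. So

$$R\le H(b_1,\dots,b_k)\le H(B,B')+k-2h\le k-I(B;B').$$

Adding the two inequalities gives $3R\le3k-h$. ∎

## 5. Proof of Theorem 3

Index the sources by $[s]$, and write $S_A=\sum_{i\in A}X_i$.

**(a)** For every nonempty $A\subseteq[s]$, take $k$ gates whose inputs are all the sources in $A$. Let $Y_A$ be the tuple of their values. For each family of nonempty sets covering $[s]$, create a terminal that receives all the gates of those sets. This network is $k$-connected.

The tuple $Y_A$ determines $S_A$. For $A=[s]$ this is a terminal's demand. Otherwise, use the terminal for $\{A,[s]\setminus A\}$ and set the messages outside $A$ to zero.

Suppose $A\cup B=[s]$ and $A\cap B=\{i\}$. Then $(Y_A,Y_B)$ determines $X_i=S_A+S_B-S_{[s]}$. Moreover, $Y_A$ and $Y_B$ are independent given $X_i$. Thus

$$R=I(X_i;Y_A,Y_B)\le I(X_i;Y_A)+I(X_i;Y_B). \tag{6}$$

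Independence of the messages gives

$$\sum_{i\in A}I(X_i;Y_A)\le H(Y_A)\le k.$$

Average (6) over all such pairs with $|A|=\lceil(s+1)/2\rceil$ and $|B|=\lfloor(s+1)/2\rfloor$. Given $A$, the element $i$ is uniform in $A$, and likewise for $B$. Hence $R\le k/|A|+k/|B|\le4k/s$.

**(b)** We extend the greedy two-source code of [3]. Given an ordering of the sources, group the first $4\lfloor s/4\rfloor$ into consecutive quadruples, and split each quadruple into two consecutive pairs. Call these quadruples, these pairs and all singletons *blocks*. Any two blocks are nested or disjoint.

Give each source one symbol. If $A$ is the set of sources from which a node is reachable, the node sends on each outgoing edge the sums $S_B$ over the maximal blocks $B\subseteq A$.

Inductively, a non-source node can compute these sums. Each element of such a block $B$ lies in a block whose sum the node has received, and that block is contained in $B$ by maximality. So the maximal received blocks inside $B$ partition $B$. The same argument with $A=[s]$ shows that every terminal can compute the total sum.

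The number of symbols sent on the edge is

$$|A|-\#\{\text{pair blocks contained in }A\}-\#\{\text{quadruple blocks contained in }A\}.$$

Put $x=|A|/s$. The average of this number over all orderings is $s\,g(x)+O(1)$, uniformly in $A$, where

$$g(x)=x-\frac{x^2}2-\frac{x^4}4 .$$

The function $g$ is concave, with $g(0.68)<0.396$ and $0<g'(0.68)<0.006$. Its tangent line at $0.68$ shows that $g<0.398$ on $[0,1]$.

Run the code once for each of the $s!$ orderings, on separate message symbols. For large $s$, every edge carries at most $(2s/5)\,s!$ symbols in total. This gives rate $5/(2s)$. ∎

## 6. What remains open

For two sources, we have only located $C_2(k)-k/2$ between $1/4$ and $\sqrt{2k}$. For a fixed number of terminals and arbitrarily many sources, the first-order upper bound is proved only for linear codes, because reversal fails for nonlinear codes [10]. For $k=1$ and large $s$, the value of $s\,C_s(1)$ within $[5/2,4]$ is undetermined.
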